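\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{eg}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{notation}[thm]{Notation}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\ffi}{\varphi}
\DeclareMathOperator{\reg}{reg}

\numberwithin{equation}{section}

\title[Boij-S\"oderberg Coefficients]{The Boij-S\"oderberg Coefficients of an Arbitrary Graded Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for every Boij-S\"oderberg coefficient of every finitely generated graded module over a polynomial ring: it is the number of positive integers common to certain explicit intervals, one for each entry of the pure diagram. The formula determines the relation between the decompositions of an arbitrary ideal and of its quotient ring. We extend the combinatorial interpretations of Nagel and Sturgeon from ideals with a linear resolution to all componentwise linear ideals, and show that there is no counting rule for arbitrary edge ideals unless $\mathsf{NP} = \mathsf{PSPACE}$. We also list the summands for simplicial polytopes with maximal Betti numbers, for every $g$-vector and all large dimensions.
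\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Eisenbud and Schreyer \cite{ES} and of Boij and S\"oderberg \cite{BS}, the Betti table of a graded module over a polynomial ring $R$ is, in exactly one way, a positive combination of pure diagrams that form a chain. The summands and their coefficients are usually found by a greedy algorithm. Nagel and Sturgeon \cite{NS} determined them directly, and gave them a combinatorial meaning, for ideals with a linear resolution, for their quotient rings, and for a class of Gorenstein rings with two linear strands. Later work treats pure resolutions \cite{C}, lex-segment ideals \cite{Gu}, and some complete intersections \cite{GJ}, \cite{GHS}. However, as noted in \cite[Section 2.3]{EJO}, a general explicit formula has been missing. Our goal is to provide one, with no hypothesis on the module, and to extend the results of \cite{NS} beyond linear resolutions.

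The formula is established in Section \ref{sec:modules}. Given a module and a degree sequence $\si = (\si_0,\ldots,\si_s)$, we write down $s+1$ intervals whose endpoints are linear in the Betti numbers. The coefficient of the pure diagram $\pi_\si$ is the number of positive integers that lie in all of them (see Theorem \ref{thm:main}). Neither the chain nor any other coefficient has to be known. We then show that the summands of a given length are the vertices of a Newton polygon, and that their coefficients are its changes of slope (see Theorem \ref{thm:polygon}). This second statement is the counterpart for Betti tables of a recent result of Anghel and Chindea \cite{AC} on cohomology tables of vector bundles.

In Section \ref{sec:quotients} we compare the decompositions of an ideal $I$ and of $R/I$. This problem is raised in \cite{NS}. It is solved there for linear resolutions and in \cite{C} for pure resolutions. Theorem \ref{thm:quotient} expresses each decomposition through the other one for every ideal. If $I$ has a $d$-linear resolution, then its normalized coefficients form an $O$-sequence by \cite[Theorem 3.5]{NS}. This fails in general. We show that the analogous sequences of all ideals of regularity at most $d$ nevertheless have the same convex hull as these $O$-sequences (see Theorem \ref{thm:hull}).

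Section \ref{sec:componentwise} is devoted to counting rules. For a componentwise linear ideal, the heights that define the Newton polygons count certain arrays of letters (see Theorem \ref{thm:arrays}). For a linear resolution this reduces to the interpretation in \cite{NS}. One would like the coefficients of all monomial ideals to count combinatorial objects. Proposition \ref{prop:hard} rules this out, even for edge ideals, unless $\mathsf{NP} = \mathsf{PSPACE}$.

In Section \ref{sec:Gor} we consider Gorenstein rings whose Betti table is the sum of the table of a Cohen-Macaulay ring $B$ and its dual. If the last shift exceeds an explicit bound, we obtain the whole decomposition from that of $B$ (see Theorem \ref{thm:Gor}). This contains \cite[Theorem 5.4]{NS} and the stability theorem for complete intersections in \cite{GHS}, and it applies to simplicial polytopes with any $g$-vector.

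The required background and a few identities for pure diagrams are collected in Section~\ref{sec:prelim}.

\section{Pure diagrams, chains, and interpolation}
\label{sec:prelim}

Throughout, $K$ is an arbitrary field, $R = K[x_1,\ldots,x_n]$, and modules are graded and finitely generated. A {\em table} is a finitely supported family $\be = (\be_{i,j})$ of rational numbers, indexed by a column $i \ge 0$ and a degree $j \in \Z$. The Betti table $\be(M)$ of a module $M$ has the entries $\be_{i,j}(M) = \dim_K [\operatorname{Tor}^R_i(M,K)]_j$.

\begin{dfn}
A {\em degree sequence} of {\em length} $\ell(\si) = s \ge 0$ is a strictly increasing sequence of integers $\si = (\si_0,\ldots,\si_s)$. We put $|\si| = \si_0 + \cdots + \si_s$ and $\si_i = \infty$ for $i > s$, and we write $\si \le \tau$ if $\si_i \le \tau_i$ for all $i$. The {\em pure diagram} $\pi_\si$ is the table whose non-zero entries are
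\[
(\pi_\si)_{i,\si_i} = \prod_{l \ne i} \frac{1}{|\si_l - \si_i|}, \qquad 0 \le i \le s.
\]
Here and below, such products run over $0 \le l \le s$. We denote by $\cB$ the set of non-negative rational linear combinations of pure diagrams.
\end{dfn}

We use Boij-S\"oderberg theory in the following form (see \cite[Theorems 0.1 and 0.2]{ES} and \cite{BS}).

\begin{thm}
\label{thm:BS}
The Betti table of every module belongs to $\cB$. Each $\be \in \cB$ has a unique expression
\[
\be = \sum_\si a_\si(\be)\, \pi_\si
\]
in which all $a_\si(\be)$ are non-negative and the sequences $\si$ with $a_\si(\be) > 0$ form a finite chain. For the table of a Cohen-Macaulay module of codimension $c$, these sequences have length~$c$.
\end{thm}

This expression is the {\em Boij-S\"oderberg decomposition} of $\be$. We call $\si$ a {\em summand} of $\be$ if $a_\si(\be) > 0$, and we set
\[
T_s(\be) = \sum_{\ell(\si) = s} a_\si(\be).
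\]
For a module $M$ we write $a_\si(M)$, $T_s(M)$, and so on.

Let $D$ be the operator on tables given by $(D\be)_{i,j} = j\, \be_{i,j}$. Denote by $\si'$ the sequence $\si$ without its last entry, where $\pi_{\si'} = 0$ if $\ell(\si) = 0$.

\begin{lem}
\label{lem:D}
\begin{itemize}
\item[(a)] If $x$ is the last entry of $\si$, then $D\pi_\si = x\, \pi_\si - \pi_{\si'}$.
\item[(b)] If $\si$ and $\tau$ have the same length and differ only in the entries $\si_k = x$ and $\tau_k = y$, then $D(\pi_\si - \pi_\tau) = x\, \pi_\si - y\, \pi_\tau$.
\end{itemize}
\end{lem}

\begin{proof}
The table $(\si_k - D)\pi_\si$ vanishes in column $k$. Its entry in position $(i,\si_i)$, where $i \ne k$, is $\operatorname{sgn}(k-i) \prod_{l \ne i,k} |\si_l - \si_i|^{-1}$. Taking $k = \ell(\si)$ gives (a). The entries do not depend on $\si_k$, which gives (b).
\end{proof}

Finally, for finite sets $X, Y \subset \Z$ and $y \in Y$, put
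\[
P_X(y) = \prod_{x \in X} (x - y), \qquad c_y(X,Y) = \frac{P_X(y)}{P_{Y \setminus y}(y)}, \qquad \chi(X,Y) = \sum_{y \in Y} c_y(X,Y).
\]
Up to the sign $(-1)^{\#Y - 1}$, the number $\chi(X,Y)$ is the divided difference of the polynomial $P_X$ at the nodes $Y$. Thus, Lagrange interpolation gives
\begin{equation}
\label{eq:Lagrange}
\chi(X,Y) = \begin{cases}
0 & \text{if } \#X \le \#Y - 2, \\
1 & \text{if } \#X = \#Y - 1, \\
\sum_{x \in X} x - \sum_{y \in Y} y & \text{if } \#X = \#Y.
\end{cases}
\end{equation}
We identify a degree sequence with the set of its finite entries. Then
\begin{equation}
\label{eq:entry}
(-1)^i\, (\pi_\tau)_{i,\tau_i}\, P_X(\tau_i) = c_{\tau_i}(X,\tau).
\end{equation}
The case $X = \emptyset$ shows that $T_0(\be) = \sum_{i,j} (-1)^i \be_{i,j}$. In particular, $T_0(M)$ is the rank of $M$.

\section{Arbitrary graded modules}
\label{sec:modules}

In this section we determine the decomposition of any table in $\cB$. We first introduce the endpoints of our intervals.

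\begin{notation}
For a table $\be$, a degree sequence $\si$ of length $s$, and $0 \le k \le s$, set
\begin{align*}
L_k(\be,\si) & = \sum_{i \ge 0} \sum_{j < \si_i} (-1)^i \be_{i,j} \prod_{l \ne k} (\si_l - j), \\
U_k(\be,\si) & = L_k(\be,\si) + \be_{k,\si_k} \prod_{l \ne k} |\si_l - \si_k|.
\end{align*}
Equivalently, $U_k$ is given by the same double sum as $L_k$, with $j \le \si_i$ in place of $j < \si_i$. We write $\si \pm e_k$ for the sequence obtained by adding $\pm 1$ to $\si_k$.
\end{notation}

Our main result is the following.

\begin{thm}
\label{thm:main}
For every $\be \in \cB$ and every degree sequence $\si$ of length $s$,
\begin{equation}
\label{eq:main}
a_\si(\be) = \max \Big\{ 0,\ \min_{0 \le k \le s} U_k(\be,\si) - \max \big\{ 0, \max_{0 \le k \le s} L_k(\be,\si) \big\} \Big\}.
\end{equation}
In particular, if $\be$ is the Betti table of a module, then
\[
a_\si(\be) = \# \{ m \in \Z_{>0} : L_k(\be,\si) < m \le U_k(\be,\si) \text{ for all } k = 0,\ldots,s \}.
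\]
Formula \eqref{eq:main} remains true if one uses $U_k$ only when $\si + e_k$ is a degree sequence, and $L_k$ only when $\si - e_k$ is a degree sequence.
\end{thm}

\begin{proof}
Fix $\si$ and omit it from the notation. Put $f(\be) = \min_k U_k(\be) - \max\{0, \max_k L_k(\be)\}$, where we use either all indices or only those described in the last sentence of the statement. The argument covers both versions.
\smallskip

{\em Step 1.} We show that $a_\si(\be) = f(\be)$ if $\si$ is a summand of $\be$.

If $\tau \le \si$, then all non-zero entries of $\pi_\tau$ lie in the range $j \le \si_i$. So \eqref{eq:entry} and \eqref{eq:Lagrange} show that $U_k(\pi_\tau) = \chi(\si \setminus \si_k, \tau)$ is $1$ if $\ell(\tau) = s$ and $0$ if $\ell(\tau) > s$. If $\tau \ge \si$, then $\pi_\tau$ vanishes in the range $j < \si_i$, so $L_k(\pi_\tau) = 0$.

Write $\be = \be^- + a \pi_\si + \be^+$, where $\be^-$ and $\be^+$ collect the summands below and above $\si$. Let $A$ be the sum of the coefficients of the summands of length $s$ below $\si$. With $p_k = \prod_{l \ne k} |\si_l - \si_k|$, we obtain
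\[
U_k(\be) = A + a + p_k\, \be^+_{k,\si_k} \ge A + a \quad \text{and} \quad L_k(\be) = A - p_k\, \be^-_{k,\si_k} \le A.
\]

If $\be^+ = 0$, then $U_s(\be) = A + a$. Otherwise, let $\tau$ be the least summand above $\si$, and let $k \le s$ be maximal with $\tau_k > \si_k$. Then $\be^+_{k,\si_k} = 0$. Moreover, $\si + e_k$ is a degree sequence because $k = s$ or $\si_k < \tau_k < \tau_{k+1} = \si_{k+1}$. In both cases, $\min_k U_k(\be) = A + a$.

If $A > 0$, then the greatest summand $\tau$ below $\si$ has length $s$. Let $k$ be minimal with $\tau_k < \si_k$. Then $\be^-_{k,\si_k} = 0$, and $\si - e_k$ is a degree sequence because $k = 0$ or $\si_{k-1} = \tau_{k-1} < \tau_k < \si_k$. Hence $\max\{0, \max_k L_k(\be)\} = A$, and this also holds if $A = 0$. It follows that $f(\be) = a$.
\smallskip

{\em Step 2.} We show that $\si$ is a summand of $\be + \lambda \pi_\si$ for every sufficiently large integer $\lambda$.

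The supports of these tables lie in a fixed finite set, so only finitely many sequences $\tau$ occur as summands. Suppose $\tau \ne \si$ is one of them and $\tau_s = \si_s$. Then $\pi_\tau$ is non-zero in some position where $\pi_\si$ vanishes. Thus, the coefficient of $\pi_\tau$ is bounded independently of $\lambda$. The entry of $\be + \lambda \pi_\si$ in position $(s,\si_s)$ tends to infinity with $\lambda$, so $\pi_\si$ must eventually occur.
\smallskip

{\em Step 3.} Choose $\lambda$ as in Step 2. Since $U_k(\pi_\si) = 1$ and $L_k(\pi_\si) = 0$ for all $k$, Step 1 gives
\[
a_\si(\be + \lambda \pi_\si) = f(\be + \lambda \pi_\si) = f(\be) + \lambda.
\]
Therefore
\[
\be = f(\be)\, \pi_\si + \sum_{\tau \ne \si} a_\tau(\be + \lambda \pi_\si)\, \pi_\tau,
\]
and the sequences that occur here form a chain. If $f(\be) \ge 0$, this is the Boij-S\"oderberg decomposition of $\be$, so $a_\si(\be) = f(\be)$. If $f(\be) < 0$, then $\si$ is not a summand of $\be$ by Step 1. This proves \eqref{eq:main}. The counting formula follows because $L_k$ and $U_k$ are integers if $\be$ has integer entries.
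\end{proof}

\begin{rmk}
Truncated sums such as $L_k$ and $U_k$ go back to Eisenbud and Schreyer \cite{ES}. Boij and S\"oderberg \cite[Section 3]{BS} use them to give the coordinates of a table with respect to a prescribed maximal chain, and Step 1 is a variant of their computation. Their formulas yield $a_\si(\be)$ once the neighbors of $\si$ in a maximal chain containing the summands of $\be$ are known. Theorem \ref{thm:main} needs no such information, and it also decides whether $\si$ is a summand.
\end{rmk}

\begin{eg}
\label{ex:lex}
The lex-segment ideal $I = (x^2, xy, xz, y^2, yz, z^3) \subset K[x,y,z]$ has the Betti table
\[
\be(I) = \begin{array}{c|ccc}
 & 0 & 1 & 2 \\
\hline
2 & 5 & 6 & 2 \\
3 & 1 & 2 & 1
\end{array}\ ,
\]
where $\be_{i,j}$ is placed in row $j - i$. For $\si = (2,4,5)$, the intervals $(L_k,U_k]$ are $(-12,18]$, $(8,12]$, and $(6,9]$. Their only common integer is $9$, so $a_\si(I) = 1$. For $\si = (3,4,5)$, two of the intervals are $(18,20]$ and $(10,12]$, so $\si$ is not a summand. Altogether,
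\[
\be(I) = 4\, \pi_{(2,3,4)} + 4\, \pi_{(2,3,5)} + \pi_{(2,4,5)} + 3\, \pi_{(2,4)} + \pi_{(3)}.
\]
\end{eg}

\begin{eg}
The decomposition of a complete intersection is given in terms of its degrees $\delta_1,\ldots,\delta_c$ in \cite{GJ} if $c \le 3$. For arbitrary $c$, put $\delta_S = \sum_{i \in S} \delta_i$ for $S \subset \{1,\ldots,c\}$. The Koszul complex shows that
\[
L_k = \sum_{S:\ \delta_S < \si_{\#S}} (-1)^{\#S} \prod_{l \ne k} (\si_l - \delta_S),
\]
and $U_k$ is the same sum over all $S$ with $\delta_S \le \si_{\#S}$. Hence Theorem \ref{thm:main} expresses each coefficient through the degrees in every codimension.
\end{eg}

All the endpoints $L_k$ and $U_k$ are differences of a single function, which leads to a description of the decomposition as a whole.

\begin{dfn}
The {\em height} of a table $\be$ at a degree sequence $\si$ is
\[
W_\si(\be) = \sum_{i \ge 0} \sum_{j \le \si_i} (-1)^i \be_{i,j}\, P_\si(j).
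\]
The {\em $s$-th Newton polygon} of $\be$ is the convex hull of the union of the quadrants
\[
\{ (x,y) \in \mathbb{R}^2 : x \le |\si|,\ y \ge W_\si(\be) \}, \qquad \ell(\si) = s.
\]
\end{dfn}

The terms with $j = \si_i$ do not contribute to $W_\si$. So $W_{\si + e_k}$ and $W_\si$ may both be summed over $j \le \si_i$, while $W_\si$ and $W_{\si - e_k}$ may both be summed over $j < \si_i$. Whenever the subscripts are degree sequences, this gives
\begin{equation}
\label{eq:diff}
U_k(\be,\si) = W_{\si + e_k}(\be) - W_\si(\be), \qquad L_k(\be,\si) = W_\si(\be) - W_{\si - e_k}(\be).
\end{equation}

\begin{thm}
\label{thm:polygon}
Let $0 \ne \be \in \cB$ and $s \ge 0$. A degree sequence $\si$ of length $s$ is a summand of $\be$ if and only if $(|\si|, W_\si(\be))$ is a vertex of the $s$-th Newton polygon of $\be$. In this case, $a_\si(\be)$ is the increase of the slope at this vertex. Moreover,
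\begin{equation}
\label{eq:min}
T_{s+1}(\be) = \min \{ W_\si(\be) : \ell(\si) = s \}.
\end{equation}
\end{thm}

The proof rests on an inequality for pure diagrams. It is a form of the positivity discovered in \cite{ES}, and we give an elementary argument. For finite sets $X, Y \subset \Z$, define the {\em level} of $y \in Y$ as
\[
\#\{ z \in Y : z < y \} - \#\{ x \in X : x < y \}.
\]
For $h \ge 0$, let $w_h(X,Y)$ be $(-1)^h$ times the sum of $c_y(X,Y)$ over all $y \in Y$ of level at least~$h$.

\begin{lem}
\label{lem:positive}
One has $w_h(X,Y) \ge 0$ for all $h \ge 0$. If $\#X \le \#Y$, then also $w_0(X,Y) \ge \chi(X,Y)$.
\end{lem}

\begin{proof}
We use induction on $\#X + \#Y$, the case $Y = \emptyset$ being trivial. For $u, y \in Y$, note that $(u - y)\, c_y(X,Y)$ equals $c_y(X, Y \setminus u)$ if $y \ne u$ and is zero if $y = u$.

Assume first that $X = \emptyset$. Then $w_0 = \chi \in \{0,1\}$. Let $h \ge 1$. If $\#Y = 1$, then $w_h = 0$. Otherwise, put $u = \min Y$ and $v = \max Y$. Deleting $v$ preserves the levels, and deleting $u$ lowers them by one. Thus, $v - u = (v - y) - (u - y)$ yields
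\[
(v - u)\, w_h(\emptyset, Y) = w_h(\emptyset, Y \setminus v) + w_{h-1}(\emptyset, Y \setminus u) \ge 0.
\]

Now pick $x \in X$ and put $X' = X \setminus x$, so that $c_y(X,Y) = (x - y)\, c_y(X',Y)$. There are four cases.

{\em Case 1: $x \in Y$.} Then $w_h(X,Y) = w_h(X', Y \setminus x)$.

{\em Case 2: $u < x < v$ for consecutive elements $u, v$ of $Y$.} Deleting $x$ together with $u$ or with $v$ preserves the levels of the remaining elements. From $(v-u)(x-y) = (v-x)(u-y) + (x-u)(v-y)$ we get
\[
(v - u)\, w_h(X,Y) = (v - x)\, w_h(X', Y \setminus u) + (x - u)\, w_h(X', Y \setminus v).
\]

{\em Case 3: $x > v = \max Y$.} Deleting $x$ or $v$ preserves the levels, and $x - y = (v - y) + (x - v)$ gives
\[
w_h(X,Y) = w_h(X', Y \setminus v) + (x - v)\, w_h(X', Y).
\]

{\em Case 4: $x < u = \min Y$.} Deleting $x$ and $u$ preserves the levels, and deleting only $x$ raises them by one. So $x - y = (u - y) - (u - x)$ gives
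\[
w_h(X,Y) = w_h(X', Y \setminus u) + (u - x)\, w_{h+1}(X', Y).
\]

In each case, the first claim follows by induction. Let $\#X \le \#Y$. All pairs on the right-hand sides inherit this condition. In Cases 1--3, $\chi$ satisfies the same recursion as $w_0$, so the second claim follows as well. In Case 4, we have $\chi(X',Y) \ge 0$ by \eqref{eq:Lagrange}, whence
\[
\chi(X,Y) = \chi(X', Y \setminus u) - (u - x)\, \chi(X',Y) \le w_0(X', Y \setminus u) \le w_0(X,Y). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
Let $\si$ and $\tau$ be degree sequences with $\ell(\si) = s$. For $X = \si$ and $Y = \tau$, the level of $\tau_i$ is non-negative if and only if $\tau_i \le \si_i$. Hence $W_\si(\pi_\tau) = w_0(\si,\tau)$ by \eqref{eq:entry}. Lemma \ref{lem:positive} and \eqref{eq:Lagrange} give
\[
W_\si(\pi_\tau) \ge \begin{cases}
1 & \text{if } \ell(\tau) = s+1, \\
\max\{0, |\si| - |\tau|\} & \text{if } \ell(\tau) = s, \\
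0 & \text{otherwise}.
\end{cases}
\]
Equality holds if $\si$ and $\tau$ are comparable, because $W_\si(\pi_\tau)$ is $\chi(\si,\tau)$ if $\tau \le \si$ and zero if $\tau \ge \si$. Consider the convex non-decreasing function
\[
\ffi(x) = T_{s+1}(\be) + \sum_{\ell(\tau) = s} a_\tau(\be) \max\{0, x - |\tau|\}.
\]
We have shown that $W_\si(\be) \ge \ffi(|\si|)$, with equality if $\si$ is comparable with all summands of~$\be$.

In particular, equality holds for the summands of length $s$. These correspond bijectively to the break points of $\ffi$, and the slope increases by $a_\si(\be)$ at $|\si|$. Equality also holds for sequences with $|\si|$ arbitrarily large. Indeed, if $\tau$ is the greatest summand of length at least $s$, take $\si = (\tau_0,\ldots,\tau_{s-1},N)$ with $N \ge \tau_s$. If there is no such summand, append large entries to the least summand. Since $\ffi$ has the constant value $T_{s+1}(\be)$ to the left of all its break points, it follows that the Newton polygon is $\{(x,y) : y \ge \ffi(x)\}$ and that \eqref{eq:min} holds.

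Finally, let $\si$ be any sequence of length $s$ such that $(|\si|, W_\si(\be))$ is a vertex, and let $0 \le A < A'$ be the adjacent slopes. The break points of $\ffi$ are integers. So \eqref{eq:diff} gives $U_k(\be,\si) \ge A'$ if $\si + e_k$ is a degree sequence, and $L_k(\be,\si) \le A$ if $\si - e_k$ is one. By Theorem \ref{thm:main}, $\si$ is a summand.
\end{proof}

\begin{cor}
\label{cor:super}
For all $\be, \gamma \in \cB$ and $k \ge 0$, one has $T_k(\be + \gamma) \ge T_k(\be) + T_k(\gamma)$.
\end{cor}

\begin{proof}
The function $T_0$ is linear. If $k \ge 1$, then $T_k$ is a minimum of linear functions by~\eqref{eq:min}.
\end{proof}

\begin{rmk}
Anghel and Chindea \cite{AC} attach a polygon to the decomposition of the cohomology table of a vector bundle. They show that its conjugate function is a minimum of Eisenbud-Schreyer functionals, attained at the root sequences that are comparable with the chain, and they deduce a concavity statement. Theorem \ref{thm:polygon} and Corollary \ref{cor:super} are the analogues for Betti tables, and the comparison of $W_\si$ with $\ffi$ follows the same pattern. Here summands of different lengths occur together, which is the source of \eqref{eq:min}. Furthermore, Theorem \ref{thm:main} and \eqref{eq:diff} show that $a_\si$ depends only on the heights at $\si$ and at its neighbors $\si \pm e_k$.
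\end{rmk}

\section{Ideals and their quotient rings}
\label{sec:quotients}

In this section, $I$ is any homogeneous ideal with $0 \ne I \ne R$. We write $(0,\si)$ for the sequence $(0,\si_0,\ldots,\si_s)$, where $\si_0 > 0$.

\begin{thm}
\label{thm:quotient}
Every summand of $R/I$ is of the form $(0,\si)$, and
\[
a_{(0,\si)}(R/I) = a_\si(D\be(I)).
\]
Explicitly, $a_{(0,\si)}(R/I)$ is the number of positive integers $m$ such that, for all $k = 0,\ldots,\ell(\si)$,
\begin{equation}
\label{eq:quotient}
\sum_\tau a_\tau(I) \sum_{i:\ \tau_i < \si_i} \tau_i \cdot c_{\tau_i}(\si \setminus \si_k, \tau) \; < \; m \; \le \; \sum_\tau a_\tau(I) \sum_{i:\ \tau_i \le \si_i} \tau_i \cdot c_{\tau_i}(\si \setminus \si_k, \tau),
\end{equation}
where $0 \le i \le \ell(\tau)$. Conversely, $a_\si(I)$ is obtained by the same rule if one replaces $a_\tau(I)$ by $a_{(0,\tau)}(R/I)$ and the factor $\tau_i$ by $1/\tau_i$.
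\end{thm}

\begin{proof}
The module $R/I$ is generated in degree zero and has rank zero. Hence its summands begin with $0$ and have positive length. We have $\be_{i+1,j}(R/I) = \be_{i,j}(I)$, and the entry of $\pi_{(0,\tau)}$ in position $(i+1,\tau_i)$ is $(\pi_\tau)_{i,\tau_i}/\tau_i$. Thus,
\begin{equation}
\label{eq:D-ideal}
D\be(I) = \sum_\tau a_{(0,\tau)}(R/I)\, \pi_\tau.
\end{equation}
The sequences $\tau$ occurring here form a chain. So $D\be(I)$ lies in $\cB$, and \eqref{eq:D-ideal} is its Boij-S\"oderberg decomposition. By \eqref{eq:entry}, the two bounds in \eqref{eq:quotient} are the values of $L_k$ and $U_k$ on the integral table $D\be(I) = \sum_\tau a_\tau(I)\, D\pi_\tau$. Now apply Theorem \ref{thm:main}. For the converse, recover $\be(I)$ from \eqref{eq:D-ideal} by dividing the entries of degree $j$ by $j$, and argue in the same way.
\end{proof}

There is a much shorter formula whenever its terms are non-negative. We state the required notation for any table, as it is used again in Section \ref{sec:Gor}.

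\begin{notation}
\label{not:chain}
Let $0 \ne \be \in \cB$. Pass from each summand $\tau$ of $\be$ to the next summand $\rho$ as follows. First delete last entries, one at a time, until the length is $\ell(\rho)$. Then replace the entries that differ from those of $\rho$, one at a time and from right to left. This produces a chain $\tau^1 < \cdots < \tau^r$ of degree sequences, which we call the {\em refined chain} of $\be$.

If $\tau^{p+1}$ arises from $\tau^p$ by a replacement, let $x_p$ be the old entry and $y_p$ the new one. If it arises by a deletion, or if $p = r$, let $x_p$ be the last entry of $\tau^p$ and $y_p = 1$. Let $A_p$ be the sum of the coefficients $a_{\tau^q}(\be)$ with $q \le p$ and $\ell(\tau^q) = \ell(\tau^p)$. Put $A_0 = y_0 = 0$.
\end{notation}

\begin{prop}
\label{prop:bidiagonal}
In terms of the refined chain of $\be(I)$,
\[
\be(R/I) = \sum_{p=1}^r (x_p A_p - y_{p-1} A_{p-1})\, \pi_{(0,\tau^p)}.
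\]
This is the Boij-S\"oderberg decomposition of $R/I$ if and only if no coefficient is negative.
\end{prop}

\begin{proof}
Put $\gamma_p = \pi_{\tau^p} - \pi_{\tau^{p+1}}$ if $\tau^{p+1}$ arises by a replacement, and $\gamma_p = \pi_{\tau^p}$ otherwise. Then $\be(I) = \sum_p A_p \gamma_p$. Since $I$ has rank one, $\tau^r$ has length zero. So Lemma \ref{lem:D} gives $D\gamma_p = x_p \pi_{\tau^p} - y_p \pi_{\tau^{p+1}}$ for all $p$, where $\pi_{\tau^{r+1}} = 0$. Hence
\[
D\be(I) = \sum_{p=1}^r (x_p A_p - y_{p-1} A_{p-1})\, \pi_{\tau^p}.
\]
As in the previous proof, this is the asserted identity in the columns $i \ge 1$. On both sides of that identity, column $0$ is concentrated in degree zero and the alternating sum of all entries vanishes. Thus, it also holds in column $0$. The last claim follows from Theorem \ref{thm:BS}.
\end{proof}

\begin{rmk}
If $I$ has a pure resolution, then only deletions occur. The diagrams $\pi_{(0,\tau^p)}$ are linearly independent and are the only possible summands of $R/I$. So Proposition \ref{prop:bidiagonal} gives the decomposition of $R/I$. This case is due to Cook \cite{C}. If the resolution is $d$-linear and $a_{(d,\ldots,d+k)}(I) = k!\, \al_k$, then we get
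\[
a_{(0,d,\ldots,d+k)}(R/I) = k!\, \big( (d+k)\, \al_k - (k+1)\, \al_{k+1} \big).
\]
These are the numbers that are computed from a Ferrers hypergraph in \cite[Theorem 3.8]{NS}.
\end{rmk}

\begin{eg}
\label{ex:lex-quotient}
For the ideal in Example \ref{ex:lex}, Proposition \ref{prop:bidiagonal} assigns the coefficient $-3$ to $\pi_{(0,2,4)}$, so we need Theorem \ref{thm:quotient}. For $\si = (3,4,5)$, the intervals in \eqref{eq:quotient} are $(24,30]$, $(22,30]$, and $(20,30]$. This gives the last term of
\[
\be(R/I) = 16\, \pi_{(0,2,3,4)} + 4\, \pi_{(0,2,3,5)} + 4\, \pi_{(0,2,4,5)} + 6\, \pi_{(0,3,4,5)}.
\]
Observe that $(3,4,5)$ is not even comparable with the summand $(2,4)$ of $I$.
\end{eg}

Now put $\al_k(I) = T_k(I)/k!$ and $\al(I) = (\al_0(I),\ldots,\al_{n-1}(I))$. By \cite[Theorem 3.5]{NS} (see also \cite{Mu}), the sequences $\al(I)$ of ideals with a $d$-linear resolution are the $O$-sequences, that is, the Hilbert functions of standard graded algebras, with $\al_1 \le d$ and $\al_k = 0$ for $k \ge n$. This statement does not extend to other ideals, since $\al(I) = (1, 3, \frac{9}{2})$ in Example \ref{ex:lex}. All of its linear consequences do extend.

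\begin{thm}
\label{thm:hull}
If $\reg I \le d$, then, for all $k \ge 0$,
\begin{equation}
\label{eq:ineq}
T_{k+1}(I) + T_{k+1}(R/I) \; \le \; \sum_{\ell(\tau) = k} \tau_k\, a_\tau(I) \; \le \; (d + k)\, T_k(I).
\end{equation}
The convex hull of the sequences $\al(I)$ of all such ideals is the simplex whose vertices are the $O$-sequences $\al((x_1,\ldots,x_p)^d)$, where $p = 1,\ldots,n$.
\end{thm}

\begin{proof}
Lemma \ref{lem:D}(a) gives
\[
D\be(I) + \sum_\tau a_\tau(I)\, \pi_{\tau'} = \sum_\tau \tau_{\ell(\tau)}\, a_\tau(I)\, \pi_\tau.
\]
The right-hand side is a Boij-S\"oderberg decomposition, so the value of $T_k$ on it is the middle term of \eqref{eq:ineq}. By Corollary \ref{cor:super} and Theorem \ref{thm:quotient}, the value on the left-hand side is at least $T_{k+1}(R/I) + T_{k+1}(I)$. The second inequality holds because $\tau_k \le d + k$ for every summand $\tau$ of length $k$.

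It follows that $(k+1)\, \al_{k+1}(I) \le (d+k)\, \al_k(I)$. Hence the numbers $\lambda_k = \al_k(I) / \binom{d+k-1}{k}$ satisfy $1 = \lambda_0 \ge \lambda_1 \ge \cdots \ge \lambda_n = 0$. The $k$-th entry of $v_p = \al((x_1,\ldots,x_p)^d)$ is $\binom{d+k-1}{k}$ if $k < p$ and zero otherwise (see \eqref{eq:EK} below). Thus, the $v_p$ are linearly independent, and $\al(I) = \sum_{p=1}^n (\lambda_{p-1} - \lambda_p)\, v_p$ is a convex combination of them.
\end{proof}

\section{Componentwise linear ideals and edge ideals}
\label{sec:componentwise}

An ideal $I$ is {\em componentwise linear} if, for each $d$, its forms of degree $d$ generate an ideal with a linear resolution. The possible Betti tables of these ideals are characterized in \cite{ABG}. Here we interpret their decompositions.

Every componentwise linear ideal $I$ has the same Betti table as a stable monomial ideal $J$, namely its reverse lexicographic generic initial ideal over an infinite extension of $K$ (see \cite{AHH} for characteristic zero and \cite{NR} in general). Let $G(J)$ be the set of minimal monomial generators of $J$. For $u \in G(J)$, let $d_u$ be its degree and $k_u + 1$ the largest index of a variable dividing $u$. The non-zero entries of $k!\, \pi_{(d,\ldots,d+k)}$ are the numbers $\binom{k}{i}$. So the formula of Eliahou and Kervaire \cite{EK} reads
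\begin{equation}
\label{eq:EK}
\be(I) = \sum_{u \in G(J)} k_u!\, \pi_{(d_u,\ldots,d_u + k_u)}.
\end{equation}
If all $d_u$ are equal, this is the Boij-S\"oderberg decomposition. In general, the sequences in \eqref{eq:EK} do not form a chain.

\begin{dfn}
Let $\si$ be a degree sequence of length $s$, and put $r_l = \si_l - l$. A {\em $\si$-array of type $(d,k)$} consists of one word in the letters $0,\ldots,s$ for each integer $i$, possibly empty and called row $i$, such that:
\begin{itemize}
\item[(a)] each letter $l$ occurs in exactly one row, whose number lies weakly between $d$ and $r_l$;
\item[(b)] no letter is repeated in a row $i \ge d$, and the copies of a letter in a row $i < d$ are consecutive;
\item[(c)] the rows $i \le d$ have total length $k$.
\end{itemize}
We denote the number of these arrays by $N_\si(d,k)$.
\end{dfn}

Note that $r_l$ is the row of the Betti table that contains the $l$-th entry of $\pi_\si$.

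\begin{thm}
\label{thm:arrays}
Let $I$ be a componentwise linear ideal with $0 \ne I \ne R$, and let $J$ be as above. Then, for every degree sequence $\si$,
\begin{align*}
W_\si(I) & = \# \{ (u, E) : u \in G(J) \text{ and $E$ is a $\si$-array of type } (d_u,k_u) \}, \\
W_\si(D\be(I)) & = \sum_{u \in G(J)} \big[ (d_u + k_u)\, N_\si(d_u,k_u) - k_u\, N_\si(d_u,k_u - 1) \big].
\end{align*}
The coefficients $a_\si(I)$ and $a_{(0,\si)}(R/I)$ of the summands are the changes of slope of the Newton polygons defined by the first and by the second of these numbers, respectively.
\end{thm}

\begin{proof}
The last sentence follows from Theorems \ref{thm:polygon} and \ref{thm:quotient}. By \eqref{eq:EK} and Lemma \ref{lem:D}(a), both formulas follow from the identity $W_\si(k!\, \pi_{(d,\ldots,d+k)}) = N_\si(d,k)$, which we now prove.

We have $r_0 \le \cdots \le r_s$. Let $q$ be the number of letters $l$ with $r_l < d$. Then $d + i \le \si_i$ if and only if $i \ge q$. So we have to show that
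\begin{equation}
\label{eq:goal}
\sum_{i \ge q} (-1)^i \binom{k}{i} P_\si(d+i) = N_\si(d,k).
\end{equation}

Let $F_a$ be the number of ways to omit $a$ of the letters $l < q$ and to arrange the others, without repetitions, into words in the rows $i < d$, subject to the bounds in (a). Define $G_b$ in the same way, omitting $b$ of the letters $l \ge q$ and using the rows $i > d$. To complete such a pair of arrangements to an array of type $(d,k)$, we order the $a + b$ omitted letters in row $d$ and distribute $k - q - b$ additional copies among the $q - a$ letters in the rows $i < d$. Hence
\begin{equation}
\label{eq:count}
N_\si(d,k) = \sum_{a,b} F_a\, G_b\, (a+b)!\, \binom{k-a-b-1}{k-q-b},
\end{equation}
where $\binom{-1}{0} = 1$ and a binomial coefficient with negative lower index is zero.

Next, write $y^{(a)} = y(y+1) \cdots (y+a-1)$. We claim that
\begin{equation}
\label{eq:rook}
\sum_b G_b\, y^{(b)} = \prod_{l=q}^s (y + r_l - d + l - q), \qquad
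\sum_a F_a\, y^{(a)} = \prod_{l=0}^{q-1} (y + d - r_l + q - 1 - l).
\end{equation}
It suffices to consider positive integers $y$. Provide $y$ extra rows that are open to all letters. There are $y^{(b)}$ ways to arrange $b$ letters in them, so the first sum counts the arrangements of all the letters $l \ge q$. Now insert these letters in increasing order. The letter $l$ may use $y + r_l - d$ rows, and these contain all the $l - q$ earlier letters. Thus, it has $y + r_l - d + l - q$ possible positions. This gives the first identity. For the second one, insert the letters $l < q$ in decreasing order.

Substitute $y = q - i$ in the first identity and $y = i - q + 1$ in the second one, and multiply them. Since $(i-q+1)^{(a)} (q-i)^{(b)} = (-1)^b (a+b)! \binom{i-q+a}{a+b}$, we get for $i \ge q$
\[
P_\si(d+i) = \sum_{a,b} (-1)^{q+b} F_a\, G_b\, (a+b)!\, \binom{i-q+a}{a+b}.
\]
The last factor vanishes if $q \le i < q + b$. Writing $i = q + b + j$, the coefficient of $F_a G_b (a+b)!$ on the left-hand side of \eqref{eq:goal} becomes
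\[
\sum_{j \ge 0} (-1)^j \binom{k}{q+b+j} \binom{a+b+j}{j} = \sum_{j \ge 0} \binom{k}{k-q-b-j} \binom{-a-b-1}{j}.
\]
By Vandermonde's identity, this equals $\binom{k-a-b-1}{k-q-b}$. Comparing with \eqref{eq:count} completes the argument.
\end{proof}

\begin{rmk}
(i) The identities \eqref{eq:rook} are instances of the factorization theorem for generalized rook polynomials of Goldman and Haglund \cite{GH}.

(ii) Assume that $I$ has a $d$-linear resolution, and let $\si = (d,\ldots,d+k-1)$, where $k \ge 1$. Then all letters lie in row $d$, so the arrays are the permutations of $k$ letters, and only generators with $k_u = k$ contribute. Since $\si$ is comparable with all summands, we get $T_k(I) = W_\si(I) = k! \cdot \#\{u : k_u = k\}$. This is the count in \cite[Proposition 3.2]{NS}.

(iii) Beyond linear resolutions, the coefficients themselves are not of the form $\sum_u f_\si(d_u,k_u)$ for any function $f_\si$. Indeed, the generators of the stable ideals $(x^2)$ and $(x^2, xy^2, y^4)$ together give the same list of pairs $(d_u,k_u)$ as those of $(x^2, xy^2)$ and $(x^2, xy^3)$. The only summand of length zero of an ideal is given by the largest degree of a minimal generator. So $a_{(2)}$ is one for the first of these ideals and zero for the other three.
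\end{rmk}

\begin{eg}
Consider once more the ideal in Example \ref{ex:lex}, and let $\si = (2,4)$, so $r_0 = 2$ and $r_1 = 3$. We write an array as (row $2 \mid$ row $3$). The generator $x^2$ has no array. Each of $xy$ and $y^2$ has the array $(0 \mid 1)$. Each of $xz$ and $yz$ has the arrays $(01 \mid \emptyset)$ and $(10 \mid \emptyset)$. The arrays of $z^3$ are $(0 \mid 1)$, $(\emptyset \mid 01)$, and $(\emptyset \mid 10)$. Hence $W_{(2,4)} = 9$. In the same way one finds
\[
W_{(1,4)} = 16, \qquad W_{(2,3)} = 10, \qquad W_{(3,4)} = W_{(2,5)} = 12.
\]
Theorem \ref{thm:main} and \eqref{eq:diff} now give $a_{(2,4)}(I) = 12 - 9 = 3$. The height $9$ is the sum $4 + 4 + 1$ of the coefficients of length two.
\end{eg}

It is natural to ask for a counting rule that applies to all monomial ideals and does not take the Betti numbers as input. A standard way to make this precise is to ask whether the coefficients form a function in $\#\mathsf{P}$, that is, whether they count objects of polynomial size that can be recognized in polynomial time (see \cite{P}). Differences of such functions form the class $\mathsf{GapP}$ (see \cite{FFK}). For a graph $G$ on $n$ vertices, let $I_G \subset \Q[x_1,\ldots,x_n]$ be the edge ideal of its complement, which is the Stanley-Reisner ideal of the clique complex $\Delta_G$.

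\begin{prop}
\label{prop:hard}
If the function $(G,\si) \mapsto a_\si(R/I_G)$ lies in $\#\mathsf{P}$, then $\mathsf{NP} = \mathsf{PSPACE}$. If it lies in $\mathsf{GapP}$, then $\mathsf{PP} = \mathsf{PSPACE}$.
\end{prop}

\begin{proof}
By Hochster's formula (see \cite[Theorem 8.1.1]{HH}), the Betti table of $R/I_G$ is supported in the degrees $0,\ldots,n$, and $\be_{i,n}(R/I_G) = \dim \widetilde{H}_{n-i-1}(\Delta_G;\Q)$. Therefore
\[
n! \cdot \dim \widetilde{H}_{n-i-1}(\Delta_G;\Q) = \sum_{0 \le \si_0 < \cdots < \si_i = n} \frac{n!}{\prod_{l < i} (n - \si_l)}\; a_\si(R/I_G).
\]
The fractions are positive integers that can be computed in polynomial time, and $\si$ ranges over subsets of $\{0,\ldots,n\}$. Both $\#\mathsf{P}$ and $\mathsf{GapP}$ are closed under such weighted sums. So the left-hand side, as a function of $(G,i)$, lies in the same class as the coefficients. Deciding whether it is positive is then a problem in $\mathsf{NP}$ or in $\mathsf{PP}$, respectively. However, Rudolph \cite{R} proved that it is $\mathsf{PSPACE}$-complete to decide whether the clique complex of a given graph has non-zero homology in a given dimension, with coefficients of characteristic zero.
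\end{proof}

\section{Gorenstein rings}
\label{sec:Gor}

Fix integers $c \ge 2$ and $m$. For a table $\be$ supported in the columns $0,\ldots,c$, define its dual by $\be^\vee_{i,j} = \be_{c-i,m-j}$. If $\ell(\si) = c$, then $\pi_\si^\vee = \pi_{\si^\vee}$, where $\si^\vee = (m - \si_c, \ldots, m - \si_0)$. We consider rings $R/I$ such that
\begin{equation}
\label{eq:double}
\be(R/I) = \be(B) + \be(B)^\vee,
\end{equation}
where $B$ is a Cohen-Macaulay quotient of codimension $c - 1$ of some polynomial ring. Theorem \ref{thm:main} gives each coefficient of such a ring separately. Our aim is a list of all the summands.

\begin{eg}
\label{ex:doubles}
(i) Let $g = (1, g_1, \ldots, g_u)$ be an $O$-sequence with $u \ge 1$ and $g_u > 0$, and let $d \ge 2u$. Let $B$ be the quotient of a polynomial ring in $g_1$ variables by a lex-segment ideal, with Hilbert function $g$. In characteristic zero, Migliore and Nagel \cite[Theorem 9.6]{MN} show that, among the simplicial $d$-polytopes with $g$-vector $g$, there is one whose Stanley-Reisner ring has the largest graded Betti numbers. These are given by \eqref{eq:double} with $c = g_1 + 1$ and $m = c + d$.

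(ii) Let $B$ be Gorenstein with last shift $t$, and let $f$ be a form of degree $\delta > 0$ that is regular on $B$. Then the Betti table of $B/fB$ satisfies \eqref{eq:double} with $m = t + \delta$. This includes all complete intersections of codimension at least two.
\end{eg}

We apply Notation \ref{not:chain} to $\be(B)$. All members of the refined chain $\tau^1 < \cdots < \tau^r$ have length $c - 1$. Write $\tau^r = (t_0,\ldots,t_{c-1})$, so $t_0 = 0$ and $x_r = t_{c-1}$, and put
\[
\mu^k = (t_0, \ldots, t_k,\ m - t_{c-1-k}, \ldots, m - t_0), \qquad 0 \le k \le c-1.
\]

\begin{thm}
\label{thm:Gor}
Assume that \eqref{eq:double} holds and that $m \ge t_k + t_{c-k}$ for $k = 1,\ldots,c-1$. Then
\begin{equation}
\label{eq:Gor}
\be(R/I) = \sum_{p=1}^r b_p \big[ \pi_{(\tau^p,m)} + \pi_{(\tau^p,m)^\vee} \big] + A_r \sum_{k=1}^{c-2} (m - t_k - t_{c-1-k})\, \pi_{\mu^k},
\end{equation}
where
\[
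b_p = (m - x_p)\, A_p - (m - y_{p-1})\, A_{p-1}.
\]
After collecting equal diagrams, this is the Boij-S\"oderberg decomposition of $R/I$, provided
\begin{equation}
\label{eq:bound}
m \ge x_p + (x_p - y_{p-1})\, \frac{A_{p-1}}{a_{\tau^p}(B)} \quad \text{for every summand $\tau^p$ of $B$}.
\end{equation}
\end{thm}

We begin with the contribution of the last summand of $B$.

\begin{lem}
\label{lem:telescope}
If $m \ge t_k + t_{c-k}$ for $k = 1,\ldots,c-1$, then $\mu^{c-1} \le \cdots \le \mu^0$ are degree sequences, and
\[
\pi_{\tau^r} + \pi_{\tau^r}^\vee = \sum_{k=0}^{c-1} (m - t_k - t_{c-1-k})\, \pi_{\mu^k}.
\]
\end{lem}

\begin{proof}
Put $\rho_l = m - t_{c-1-l}$. Then $\mu^k = (t_0,\ldots,t_k,\rho_k,\ldots,\rho_{c-1})$, and its coefficient is $\rho_k - t_k$. The assumption says that $t_k \le \rho_{k-1}$, which gives the first claim and shows that the coefficients are positive.

Call the columns $0,\ldots,k$ of $\pi_{\mu^k}$ its head and the other columns its tail. Dualizing exchanges the head of $\pi_{\mu^k}$ with the tail of $\pi_{\mu^{c-1-k}}$, and these two diagrams have the same coefficient. So it is enough to show that the heads add up to $\pi_{\tau^r}$. Fix $i$ with $0 \le i \le c-1$, put $z_{i-1} = 0$, and let
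\[
z_k = \prod_{l \le k,\ l \ne i} \frac{1}{|t_l - t_i|} \; \prod_{l = k+1}^{c-1} \frac{1}{\rho_l - t_i}, \qquad i \le k \le c-1.
\]
For $k \ge i$, the head of the $k$-th term contributes
\[
\frac{\rho_k - t_k}{\rho_k - t_i}\, z_k = z_k - \frac{t_k - t_i}{\rho_k - t_i}\, z_k = z_k - z_{k-1}
\]
to the position $(i,t_i)$. These numbers add up to $z_{c-1} = (\pi_{\tau^r})_{i,t_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gor}]
Note that $m > t_{c-1}$. For $p < r$, we claim that
\begin{equation}
\label{eq:lift}
\pi_{\tau^p} - \pi_{\tau^{p+1}} = (m - x_p)\, \pi_{(\tau^p,m)} - (m - y_p)\, \pi_{(\tau^{p+1},m)}.
\end{equation}
In column $c$ the two terms on the right cancel. In the other columns, multiplying the entries of degree $j$ by $m - j \ne 0$ turns \eqref{eq:lift} into $(m - D)(\pi_{\tau^p} - \pi_{\tau^{p+1}}) = (m - x_p)\, \pi_{\tau^p} - (m - y_p)\, \pi_{\tau^{p+1}}$. This is true by Lemma \ref{lem:D}(b).

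Summation by parts gives
\[
\be(B) = A_r\, \pi_{\tau^r} + \sum_{p < r} A_p\, (\pi_{\tau^p} - \pi_{\tau^{p+1}}).
\]
Add the dual of this equation, and apply \eqref{eq:lift} and Lemma \ref{lem:telescope}. Since $\mu^{c-1} = (\tau^r,m)$ and $\mu^0 = (\tau^r,m)^\vee$ both have the coefficient $m - x_r$ in that lemma, we obtain \eqref{eq:Gor}. The sequences involved form the chain
\[
(\tau^1,m) < \cdots < (\tau^r,m) = \mu^{c-1} \le \cdots \le \mu^0 = (\tau^r,m)^\vee < \cdots < (\tau^1,m)^\vee.
\]

It remains to check that $b_p = (m - x_p)\, a_{\tau^p}(B) + (y_{p-1} - x_p)\, A_{p-1}$ is non-negative. If $\tau^p$ is a summand of $B$, this is \eqref{eq:bound}. Otherwise, $y_{p-1}$ stands to the right of $x_p$ in $\tau^p$, because the replacements between two consecutive summands are made from right to left. Hence $y_{p-1} > x_p$ and $b_p > 0$.
\end{proof}

\begin{rmk}
(i) If $B$ has a pure resolution, then $r = 1$ and \eqref{eq:bound} is automatic. For $\tau^1 = (0, t+1, \ldots, t+c-1)$ and $m = s + c$, the remaining assumption is $s \ge 2t$, and $A_1 = (t+c-1)!/t!$. The coefficients in \eqref{eq:Gor} are $(s+1-t) A_1$ and $(s+1-2t) A_1$. This is \cite[Theorem 5.4]{NS}.

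(ii) For complete intersections with one large degree, the shape of this chain was found by Gibbons, Huben, and Stone \cite{GHS}. They assume that each step but the last of the greedy algorithm for $B$ eliminates a single entry, and they determine the coefficients recursively. Theorem \ref{thm:Gor} removes this assumption and gives the coefficients in closed form.
\end{rmk}

\begin{cor}
Fix a $g$-vector as in Example \ref{ex:doubles}(i). For all but finitely many $d$, the Stanley-Reisner ring of a simplicial $d$-polytope with this $g$-vector and maximal Betti numbers has the Boij-S\"oderberg decomposition \eqref{eq:Gor}, with $m = d + g_1 + 1$. In particular, its coefficients are linear functions of $d$.
\end{cor}

\begin{proof}
The ring $B$, and hence the lower bounds on $m$ in Theorem \ref{thm:Gor}, do not depend on~$d$.
\end{proof}

We end with an example which shows that Condition \eqref{eq:bound} cannot be omitted.

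\begin{eg}
Let $g = (1,3,1)$, so $c = 4$, and $m = d + 4$ is the number of vertices. The ring $B$ is the one in Example \ref{ex:lex-quotient}. Its four summands form the refined chain, with
\[
(A_p) = (16, 20, 24, 30), \qquad (x_p) = (4,3,2,5), \qquad (y_1,y_2,y_3) = (5,4,3).
\]
Writing $\Pi_\si = \pi_\si + \pi_{\si^\vee}$, Formula \eqref{eq:Gor} becomes
\begin{align*}
\be(R/I) = \; & 16 d\ \Pi_{(0,2,3,4,m)} + 4(d+9)\, \Pi_{(0,2,3,5,m)} + 4(d+12)\, \Pi_{(0,2,4,5,m)} \\
& + 6(d-9)\, \Pi_{(0,3,4,5,m)} + 30(d-3)\, \Pi_{(0,3,4,m-3,m)}.
\end{align*}
This is the Boij-S\"oderberg decomposition for every $d \ge 9$. For $d = 8$ the fourth coefficient is negative, and the decomposition has to be taken from Theorem \ref{thm:main} instead.
\end{eg}

\end{document}
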